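\documentclass[12pt]{amsart}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\KK}{\mathbb{K}}

\title{Slope equality of plane curve fibrations by successive adjunction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the slope equality, with non-negative Horikawa index, for fibrations in smooth plane curves. The index is the order of a canonical section of a line bundle on the base. Its non-negativity comes from an induction on the degree, carried out on the ambient family of planes.
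\end{abstract}

\maketitle

\section*{Introduction}

The ground field is $\CC$. Let $f\colon S\to B$ be a relatively minimal fibration of a smooth projective surface over a smooth projective curve. We write $\omega_f=\cO_S(K_f)$ for its relative canonical sheaf and $\chi_f$ for the degree of $f_*\omega_f$. We call $f$ a {\em plane curve fibration of degree $d$} when its general fiber is a smooth plane curve of degree $d$. Relatively minimal fibrations of the same kind over a germ of a disk are called {\em fiber germs}, and $\mathcal{A}_d$ denotes the set of their isomorphism classes. Our purpose is to prove the following theorem, stated by Enokizono \cite[Theorems~0.1 and~4.1]{En1}.

\begin{thm}\label{main}
For every $d\ge 4$ there is a function $\Ind_d\colon \mathcal{A}_d\to \frac{1}{d-2}\mathbb{Z}_{\ge 0}$ with the following property. If $f\colon S\to B$ is a relatively minimal plane curve fibration of degree $d$, with fiber germs $F_p$, then $\Ind_d(F_p)=0$ for general $p\in B$, and
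\begin{equation}\label{slopeeq}
K_f^2=\frac{6(d-3)}{d-2}\chi_f+\sum_{p\in B}\Ind_d(F_p).
\end{equation}
Moreover, $\Ind_d$ is an algebraic invariant: its value at a germ is determined by a sufficiently thick infinitesimal neighborhood of the central fiber.
\end{thm}

The function $\Ind_d$ is known as the {\em Horikawa index}. The case $d=4$ is due to Reid \cite{Re2}, and the bound $K_f^2\ge 4\chi_f$ for $d=5$ to Barja and Stoppino (see \cite{En1}). In \cite[\S6]{En1} the non-negativity of the index is applied to Durfee's conjecture on surface singularities. For other approaches to that conjecture, see \cite{KN} and \cite[\S1.2]{LYZ}.

The argument of \cite{En1} defines the index by means of an auxiliary line bundle, and uses Kuranishi spaces and fibrations with Lefschetz fibers to remove the choice. It bounds the slope by combining Hilbert stability with a computation on an elementary transformation of projective bundles. A variant of this computation is applied to complete intersections in \cite{En2}. We use none of these steps. In fact, one of them cannot be used: Remark~\ref{example} gives a counterexample to \cite[Lemma~3.2]{En1}.

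Our proof goes as follows. In \S1 we observe that a smooth plane curve carries a canonical isomorphism between a power of $\det H^0(\omega)$ and a power of $\det H^0(\omega^{\otimes 2})$. Its order of vanishing defines $\Ind_d$, and \eqref{slopeeq} follows by taking degrees. In \S2 we prove the inequality
\[
N^2(N-K)\ge \frac{6k}{k+1}\deg R\pi_*\cO_W(N)
\]
for a relatively semiample divisor $N$ of degree $k$ on a degenerating family of planes $\pi\colon W\to\PP^1$ with relative canonical divisor $K$. This is the main point. Replacing $N$ by $K+N$ lowers the degree by three, and the inequality follows by induction. In \S3 we place a truncation of a given germ in such a family, where the inequality gives the non-negativity of the index. Algebraic invariance, which is not needed for the other assertions, is proved in \S4.

The substantial results we quote are three general theorems on threefolds: the minimal model program, Kawamata--Viehweg vanishing and Reid's Riemann--Roch formula. Passing to successive adjoints is the classical method of Castelnuovo and Enriques, and the minimal model program was applied to degenerations of Fano varieties by Li and Xu \cite{LX}. Lemma~\ref{stable} expresses the well-known K-semistability of $\PP^2$ (cf.\ \cite{Ke,CH}). We prove it directly with leading monomials, a device used for colengths of ideals in de Fernex's appendix to \cite{KN}. The idea of truncating the equation of a germ is taken from \cite[\S4]{En1}.

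\section{The Horikawa index}

Put $n=d-3$ and $g=(n+1)(n+2)/2$. Let $P_j$ be the space of complex forms of degree $j$ in $x_0,x_1,x_2$, with $P_j=0$ for $j<0$.

Let $C=\{\varphi=0\}$ be a smooth plane curve of degree $d$ over a field $\KK\supset\CC$. The residue $\eta$ of $\Omega/\varphi$, where $\Omega=x_0dx_1\wedge dx_2-x_1dx_0\wedge dx_2+x_2dx_0\wedge dx_1$, trivializes $\omega_C(-n)$. It gives an isomorphism and an exact sequence
\begin{equation}\label{adj}
\begin{gathered}
P_n\otimes\KK\xrightarrow{\ \eta\ }H^0(\omega_C),\\
0\to P_{n-3}\otimes\KK\xrightarrow{\ \varphi\ }P_{2n}\otimes\KK\xrightarrow{\ \eta^2\ }H^0(\omega_C^{\otimes2})\to0 .
\end{gathered}
\end{equation}
Thus the monomial bases determine generators $e_j$ of $\det H^0(\omega_C^{\otimes j})$ for $j=1,2$. We put
\[
\theta_C=e_2^{\otimes(n+1)}\otimes e_1^{\otimes(-7n-1)}.
\]

\begin{lem}\label{canonical}
The element $\theta_C$ depends only on the abstract curve $C$.
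\end{lem}

\begin{proof}
The $\mathfrak{g}^2_d$ on $C$ is unique \cite[p.~56]{ACGH}, so the only choices are the equation and the coordinates. Replacing $\varphi$ by $c\varphi$ multiplies $e_1$ by $c^{-g}$ and $e_2$ by $c^{-w}$, where
\[
w=2(3g-3)+\dim P_{n-3}=3n(n+3)+\tfrac12(n-1)(n-2)=\tfrac12(7n+1)(n+2).
\]
Since $(n+1)w=(7n+1)g$, this does not change $\theta_C$. A linear change of coordinates, with the form $\varphi$ kept fixed, multiplies $\theta_C$ by a fixed power of its determinant. The exponent is zero, because replacing each $x_i$ by $cx_i$ and $\varphi$ by $c^d\varphi$ changes neither $e_1$ nor $e_2$.
\end{proof}

Now let $f$ be a plane curve fibration over $B$, or a fiber germ. A fiber germ is projective over the disk, and we also regard it as a regular scheme over $R=\CC\{t\}$. Let $\KK$ be $\CC(B)$ or the fraction field of $R$, respectively, and let $C/\KK$ be the generic fiber. Being a plane curve is a constructible condition, so $C$ is a plane curve over $\overline{\KK}$. Its $\mathfrak{g}^2_d$ is Galois invariant by uniqueness, and $\mathrm{Br}(\KK)=0$ by the theorems of Tsen and Lang \cite{La}. Hence $C$ is a plane curve over $\KK$, and $\theta_C$ is a non-zero meromorphic section of the line bundle
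\[
\mathcal{N}_f=(\det f_*\omega_f^{\otimes2})^{\otimes(n+1)}\otimes(\det f_*\omega_f)^{\otimes(-7n-1)}.
\]

\begin{defn}
For a fiber germ $F_0\in\mathcal{A}_d$ with generic fiber $C$, we put
\[
\Ind_d(F_0)=\frac{1}{d-2}\ord_0\theta_C\in\frac1{d-2}\mathbb{Z}.
\]
\end{defn}

For $d=4$ this is the order of the determinant of $\mathrm{Sym}^2f_*\omega_f\to f_*\omega_f^{\otimes2}$, as in \cite{Re2}.

\begin{prop}\label{equality}
The equality \eqref{slopeeq} holds. If the total space of a germ is a smooth hypersurface of degree $d$ in $\PP^2_R$, its index is zero. In particular, a general fiber has index zero.
\end{prop}

\begin{proof}
Relative minimality gives $R^1f_*\omega_f^{\otimes2}=0$, so $\deg f_*\omega_f^{\otimes2}=K_f^2+\chi_f$ by Riemann--Roch. Therefore
\[
\sum_{p\in B}\ord_p\theta_C=\deg\mathcal{N}_f=(n+1)K_f^2-6n\chi_f,
\]
which is \eqref{slopeeq}. For a smooth hypersurface, \eqref{adj} holds over $R$, so $e_1$ and $e_2$ have order zero.
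\end{proof}

\section{An inequality for families of planes}

\begin{defn}
A {\em model of degree $k\ge1$} is a pair $(W,N)$ of the following kind. The threefold $W$ is projective, $\QQ$-factorial and terminal, and has a morphism $\pi\colon W\to\PP^1$ which is a trivial $\PP^2$-bundle over $\PP^1\setminus\{0\}$. The integral Weil divisor $N$ is $\pi$-semiample and has degree $k$ on a general fiber $F\simeq\PP^2$.
\end{defn}

We write $K=K_W+2F$. For a Weil divisor $D$ of degree $l$ on $F$, we put
\[
\chi_\pi(D)=\sum_i(-1)^i\deg R^i\pi_*\cO_W(D)=\chi(\cO_W(D))-\tfrac12(l+1)(l+2).
\]
Here the degree of a sheaf includes the length of its torsion. We have $\chi(\cO_W)=1$, since $W$ is rational and has rational singularities. The sheaves $\cO_W(D)$ are Cohen--Macaulay \cite[Corollary~5.25]{KM}, so Serre duality gives
\begin{equation}\label{dual}
\chi_\pi(K+D)=-\chi_\pi(-D),\qquad\text{and in particular}\quad\chi_\pi(K)=0 .
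\end{equation}

The goal of this section is the following theorem.

\begin{thm}\label{threefold}
Every model $(W,N)$ of degree $k$ satisfies
\[
N^2(N-K)\ge\frac{6k}{k+1}\chi_\pi(N).
\]
\end{thm}

We use three standard results. In them, $W$ is a $\QQ$-factorial terminal projective threefold, $\pi$ is a morphism onto a smooth curve, $\Theta$ is an effective $\QQ$-divisor and $D$ is an integral Weil divisor.

\smallskip\noindent
{\bf (MMP)} (\cite{FA}, \cite[Chapter~3]{KM}) Let $(W,\Theta)$ be terminal and $K_W+\Theta$ be $\pi$-big. Then finitely many divisorial contractions and flips of $(K_W+\Theta)$-negative extremal rays over the base lead to a $\QQ$-factorial pair $(W',\Theta')$ with $K_{W'}+\Theta'$ relatively semiample. On a common resolution, the pull-back of $K_W+\Theta$ minus that of $K_{W'}+\Theta'$ is effective and exceptional over $W'$. If no component of $\Theta$ is contracted, then $W'$ is terminal.

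\smallskip\noindent
{\bf (KV)} (\cite[Theorem~1-2-5, Remark~1-2-6]{KMM}) If $(W,\Theta)$ is klt and $D-K_W-\Theta$ is $\pi$-nef and $\pi$-big, then $R^i\pi_*\cO_W(D)=0$ for $i>0$.

\smallskip\noindent
{\bf (RR)} (\cite[Theorem~10.2]{Re1}, with \cite[Corollary~5.2]{Ka}) There is a finite collection of pairs of coprime integers $(r,b)$, the basket of $W$, such that
\[
\chi(\cO_W(D))=\chi(\cO_W)+\frac{D(D-K_W)(2D-K_W)+D\cdot c_2(W)}{12}+\sum_{(r,b)}c(i),
\]
where
\[
c(i)=-\frac{i(r^2-1)}{12r}+\sum_{j=1}^{i-1}u_j,\qquad u_j=\frac{\overline{bj}\,(r-\overline{bj})}{2r}.
\]
The bar denotes the least non-negative residue modulo $r$, and $i=\overline{a}$ if $D\sim aK_W$ near the singular point giving rise to $(r,b)$.

\begin{lem}\label{step}
For any model, $\chi_\pi(N)\le\chi_\pi(K+N)-\frac12KN^2$.
\end{lem}

\begin{proof}
We have $u_j=u_{r-j}$ and $\sum_{j=1}^{r-1}u_j=(r^2-1)/12$. Hence $c(i)+c(r-i)=-u_i\le0$ for $0<i<r$, while $c(0)=0$. Adding (RR) for $N$ and for $-N$, we get
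\[
\chi(\cO_W(N))+\chi(\cO_W(-N))\le2-\tfrac12K_WN^2=2+k^2-\tfrac12KN^2 .
\]
This says that $\chi_\pi(N)+\chi_\pi(-N)\le-\frac12KN^2$. Now apply \eqref{dual}.
\end{proof}

\begin{lem}\label{stable}
For any model of degree $k$, the number $\delta=KN^2+\frac2kN^3$ is non-negative.
\end{lem}

\begin{proof}
The generic fiber of the vector bundle $E_m=\pi_*\cO_W(mN)$ is $P_l\otimes\CC(t)$, where $l=mk$. The lexicographic order on monomials therefore filters $E_m$ by subbundles, with one line bundle quotient $L_\alpha$ for each monomial $x^\alpha$ of degree $l$. The multiplication $E_m\otimes E_m\to E_{2m}$ induces non-zero maps $L_\alpha\otimes L_\beta\to L_{\alpha+\beta}$. Thus
\[
\deg L_\alpha+\deg L_\beta\le\deg L_{\alpha+\beta}\qquad(|\alpha|=|\beta|=l).
\]
We average these inequalities with the symmetric weights $\prod_i\binom{\alpha_i+\beta_i}{\alpha_i}$. For fixed $\alpha+\beta$ the weights add up to $\binom{2l}{l}$. For fixed $\alpha$ they add up to the coefficient of $s^l$ in $\prod_i(1-s)^{-\alpha_i-1}=(1-s)^{-l-3}$. So each of $\alpha$, $\beta$ and $\alpha+\beta$ is uniformly distributed, and the numbers $a_m=\deg E_m/(m\operatorname{rank}E_m)$ satisfy $a_m\le a_{2m}$.

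Let $m$ be large and divisible. The morphism over $\PP^1$ defined by $mN$ is birational, and the higher direct images of $\cO_W$ under it are supported in dimension at most one, over $0$. By Serre vanishing, $R^i\pi_*\cO_W(mN)$ then has length $O(m)$ for $i>0$. Hence (RR) gives $\deg E_m=\frac16N^3m^3-\frac14KN^2m^2+O(m)$, and
\[
a_m=\frac{N^3}{3k^2}-\frac{\delta}{2k^2m}+O(m^{-2}).
\]
Now $a_m\le a_{2m}$ forces $\delta\ge0$.
\end{proof}

\begin{lem}\label{adjoint}
Let $(W,N)$ be a model of degree $k\ge4$. There are a model $(W',N')$ of degree $k-3$ and a common resolution $p\colon U\to W$, $q\colon U\to W'$ over $\PP^1$, with $p$ and $q$ isomorphisms over $\PP^1\setminus\{0\}$, such that
\begin{itemize}
\item[(i)] $p^*(K+N)=q^*N'+G$, where $G$ is effective and lies over $0$;
\item[(ii)] $N'^2(N'-K')=(q^*N')^2\cdot p^*N$;
\item[(iii)] $\chi_{\pi'}(N')=\chi_\pi(K+N)$.
\end{itemize}
\end{lem}

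\begin{proof}
Choose $m\ge2$ and $a$ so that $|mN+aF|$ is free, and let $T$ be a general member. It is smooth, misses the finitely many singular points of $W$, and has no component over $0$. So $(W,\Theta)$ is terminal for $\Theta=T/m$. Up to $\QQ$-linear equivalence, $K_W+\Theta$ differs from $K+N$ by a multiple of $F$.

Apply (MMP). Since $K+N$ is ample on the fibers over $\PP^1\setminus\{0\}$, only the fiber over $0$ is modified, and no component of $\Theta$ is contracted. Let $N'$ be the push-forward of $K+N$ to $W'$. Then $(W',N')$ is a model, and (i) holds with $G$ exceptional for $q$. Since $q_*p^*N=N'-K'$, the projection formula gives (ii).

As $G$ is effective and $q$-exceptional, we have $\pi_*\cO_W(K+N)=\pi'_*\cO_{W'}(N')$. For (iii) it remains to see that the higher direct images vanish. On $W$ this is (KV) with empty boundary. On $W'$ the divisor $\Theta'$ is relatively big, so $\Theta'\sim_\QQ A+E$ with $A$ relatively ample and $E$ effective. Then (KV) applies to $N'$ with the boundary $(1-\varepsilon)\Theta'+\varepsilon E$, for a small rational $\varepsilon>0$.
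\end{proof}

\begin{proof}[Proof of Theorem~\ref{threefold}]
We use induction on $k$. By (KV), $\chi_\pi(K+N)$ is the degree of $\pi_*\cO_W(K+N)$, so it is zero for $k\le2$. For $k=1$, Lemma~\ref{step} gives
\[
6\chi_\pi(N)\le-3KN^2=2N^2(N-K)-\delta,
\]
and we conclude by Lemma~\ref{stable}. For $k\ge2$ we claim that
\begin{equation}\label{claim}
6\chi_\pi(K+N)\le\frac{k-2}{k}\left(\frac{k+3}{k}N^3+2KN^2\right).
\end{equation}

For $k=2$ both sides vanish. For $k=3$, the sheaf $\pi_*\cO_W(K+N)$ is a line bundle of degree $e=\chi_\pi(K+N)$. So $K+N-eF$ is linearly equivalent to an effective vertical divisor. Intersecting with $N^2$ gives $9e\le N^3+KN^2$, which is \eqref{claim}.

Let $k\ge4$. Take $(W',N')$ as in Lemma~\ref{adjoint} and compute on $U$, omitting $p^*$ and $q^*$. Put $\tau=(k-3)/k$. The divisor $N'-\tau N$ is $\QQ$-linearly equivalent to a vertical one. Zariski's lemma, applied on a general member of a free system $|mN+aF|$, gives $(N'-\tau N)^2N\le0$. By (i) we also have $N'N^2\le(K+N)N^2$. Using (iii), the induction hypothesis and (ii), and then these two inequalities, we obtain
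\begin{align*}
6\chi_\pi(K+N)\le\frac{k-2}{k-3}N'^2N&\le\frac{k-2}{k-3}\left(2\tau N'N^2-\tau^2N^3\right)\\
&\le\frac{k-2}{k}\left(2(K+N)N^2-\tau N^3\right).
\end{align*}
This is \eqref{claim}.

Finally, \eqref{claim} and Lemma~\ref{step} give
\[
6\chi_\pi(N)\le\frac{k^2+k-6}{k^2}N^3-\frac{k+4}{k}KN^2=\frac{k+1}{k}N^2(N-K)-\frac3k\delta,
\]
and $\delta\ge0$ by Lemma~\ref{stable}.
\end{proof}

\section{Non-negativity of the index}

Fix a germ $F_0\in\mathcal{A}_d$ with total space $S$. Choose an equation $\varphi\in P_d\otimes R$ of its generic fiber which is not divisible by $t$. Conversely, a form defining a smooth curve over $\KK$ determines a germ, namely the minimal regular model of that curve.

\begin{lem}\label{truncate}
If $M$ is large and $\varphi'\equiv\varphi\pmod{t^M}$, then $\varphi'$ determines a germ with the same index as $F_0$.
\end{lem}

\begin{proof}
Let $\sigma\colon V\to\PP^2_R$ be an embedded resolution of $\{\varphi=0\}$ with centers over $t=0$, and let $K_\sigma\ge0$ be its relative canonical divisor. Write $\operatorname{div}(\sigma^*\varphi)=Y+E$, where $Y$ is the strict transform, and choose $c$ with $\operatorname{div}(t^c)\ge2E$. For $j=1,2$ and $h\in P_{jn}\otimes R$, we regard $t^ch$ as a section of $\sigma^*\cO(jn)(jK_\sigma-jE)$. Restricting it to $Y$ defines, by adjunction, a map of free $R$-modules
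\[
\alpha_j\colon P_{jn}\otimes R\to H^0(Y,\omega_{Y/R}^{\otimes j})=H^0(S,\omega_f^{\otimes j}),\qquad h\mapsto t^ch\eta^j.
\]
Its cokernel has finite length, and $\ord e_j=\operatorname{length}(\operatorname{Coker}\alpha_j)-c\,h^0(\omega_C^{\otimes j})$.

Suppose that $m=M-c$ is at least $2$ and exceeds both lengths. Then $\operatorname{div}(\sigma^*\varphi')=Y'+E$, where the local equations of $Y'$ and $Y$ agree modulo $t^m$. So $Y'$ is a regular model of the curve $\{\varphi'=0\}$, and we get maps $\alpha'_j$ in the same way. The kernel of $\alpha_j$ modulo $t^m$ consists of those $h$ for which the section $t^ch$ vanishes on the scheme
\[
Y\cap\{t^m=0\}=Y'\cap\{t^m=0\}.
\]
It is therefore also the kernel of $\alpha'_j$ modulo $t^m$. The two targets have the same rank, and all elementary divisors of $\alpha_j$ have order less than $m$. Hence $\alpha_j$ and $\alpha'_j$ have the same elementary divisors, and $\ord e_j=\ord e'_j$.
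\end{proof}

\begin{prop}\label{positive}
We have $\Ind_d(F_0)\ge0$.
\end{prop}

\begin{proof}
Take $M$ as in Lemma~\ref{truncate}, and let $\varphi_0$ be the part of $\varphi$ of degree less than $M$ in $t$. Consider the linear system of bidegree $(d,M)$ on $\PP^2\times\PP^1$ spanned by $\varphi_0$ and $t^MP_d$. Its base locus lies over $0$. Resolving it, we obtain a smooth model $(W,N)$ of degree $d$ and a free subsystem of $|N|$.

Apply Lemma~\ref{adjoint} to $(W,N)$. Let $Y$ be a general member of the subsystem, and put $\widetilde Y=p^*Y$. By Bertini's theorem, both are smooth surfaces without vertical components. Let $\rho\colon\widetilde Y\to\overline S$ be the contraction to the relatively minimal model $\overline f\colon\overline S\to\PP^1$.

The germ of $\overline f$ at $0$ is determined by a form $\varphi_0+t^M\psi$, so its index is $\Ind_d(F_0)$. Over $\PP^1\setminus\{0\}$, the surface $\widetilde Y$ is a smooth hypersurface in the trivial $\PP^2$-bundle. Its relative canonical sheaf is relatively ample there, so $\rho$ contracts nothing. Proposition~\ref{equality} now gives
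\begin{equation}\label{onefiber}
\Ind_d(F_0)=K_{\overline f}^2-\frac{6(d-3)}{d-2}\chi_{\overline f}.
\end{equation}

From the sequence $0\to\cO_W(K)\to\cO_W(K+N)\to\omega_{Y/\PP^1}\to0$, together with \eqref{dual} and Lemma~\ref{adjoint}(iii), we get
\[
\chi_{\overline f}=\chi_\pi(K+N)=\chi_{\pi'}(N').
\]
Put $L=(q^*N')|_{\widetilde Y}$ and $\overline L=\rho_*L$. Both are nef over $\PP^1$, and $\overline L^2\ge L^2$ because $\rho^*\overline L-L$ is exceptional. By adjunction and Lemma~\ref{adjoint}(i), we have $K_{\widetilde Y/\PP^1}\sim_\QQ L+(G+K_{U/W})|_{\widetilde Y}$. Hence $K_{\overline f}\sim_\QQ\overline L+Z$ with $Z$ effective and vertical, and $K_{\overline f}^2-\overline L^2=(K_{\overline f}+\overline L)Z\ge0$. By Lemma~\ref{adjoint}(ii) and Theorem~\ref{threefold} in degree $d-3$,
\[
K_{\overline f}^2\ge L^2=N'^2(N'-K')\ge\frac{6(d-3)}{d-2}\chi_{\overline f}.
\]
So \eqref{onefiber} is non-negative.
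\end{proof}

Propositions~\ref{equality} and~\ref{positive} prove Theorem~\ref{main} apart from its last sentence.

\begin{rem}\label{example}
Lemma~3.2 of \cite{En1} implies $K_f^2\ge\frac{d-1}{d-3}N^3$, where $N$ is the tautological class on the family of Veronese surfaces in $\PP(f_*\omega_f)$. This inequality fails for $d=5$.

Let $h=\cO(2)$ on $\PP(1,1,1,2)$. Let $\pi\colon W\to\PP^1$ be obtained by blowing up the base curve of a general pencil in $|h|$, so that $h^3=h^2F=4$. The pull-back $X\equiv\frac52h$ of a general quintic has a single singular point, of type $A_1$, and $K+X\sim h+F$ is relatively very ample. So the minimal resolution of $X$ is a relatively minimal fibration $f$ in plane quintics. We have $f_*\omega_f=\pi_*\cO_W(h+F)$, and the family of Veronese surfaces is $W$ with $N=h+F$. Then $K_f^2=N^2X=30$, whereas $2N^3=32$. Here $\chi_f=7$, in agreement with Theorem~\ref{main}.
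\end{rem}

\section{Algebraic invariance}

For a fiber germ with total space $S$, let $S_m$ be the subscheme $\{t^m=0\}$. The next proposition completes the proof of Theorem~\ref{main}.

\begin{prop}
For each germ $(S,F_0)\in\mathcal{A}_d$ there is an $m$ such that $\Ind_d(F'_0)=\Ind_d(F_0)$ whenever $(S',F'_0)\in\mathcal{A}_d$ and $S'_m\simeq S_m$ over $\CC[t]/(t^m)$.
\end{prop}

\begin{proof}
We show that $\theta$ is $t$-adically continuous on a Hilbert scheme. Embed $S$ in $\PP^r_R$ by a line bundle $A$ with $H^1(A|_{F_0})=0$. If $S'_m\simeq S_m$, then $A|_{S_m}$ extends to $S'$ because $R^2f'_*\cO_{S'}=0$, and its sections extend because $H^1(A|_{F_0})=0$. Thus $S$ and $S'$ give $R$-points $u$ and $u'$ of the Hilbert scheme which agree modulo $t^m$.

Let $\mathcal{H}$ be a small affine neighborhood of $[F_0]$ in the Hilbert scheme. The universal curve over it is Gorenstein. Replacing $\det f_*$ by the determinant of cohomology in the definition of $\mathcal{N}_f$ gives a line bundle on $\mathcal{H}$. It pulls back to $\mathcal{N}_f$ and $\mathcal{N}_{f'}$, since $R^1f_*\omega_f=\cO$ and $R^1f_*\omega_f^{\otimes2}=0$ for every germ. We may assume that it has a generator $\nu$.

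Over the locus of smooth curves in $\mathcal{H}$, let $\mathcal{G}$ be the reduced subscheme of the relative Picard scheme consisting of the line bundles of degree $d$ with $h^0\ge3$. It is proper over this locus. Its fiber over a plane curve is a single point, which lies in the open subset of very ample bundles with $h^0=3$. Remove from the base the image of the complement of this subset. Then $\mathcal{G}$ becomes proper and injective, hence finite, over an open set of $\mathcal{H}$ containing all the smooth plane curves. \'Etale locally on $\mathcal{G}$ the universal curve is a family of plane curves, so $\vartheta=\theta/\nu$ is a regular function on $\mathcal{G}$ by Lemma~\ref{canonical}. If $x,x'\in\mathcal{G}(\KK)$ are the points over $u,u'$, the two indices are $\ord\vartheta(x)/(d-2)$ and $\ord\vartheta(x')/(d-2)$.

Extend scalars to $\KK$. The function $\xi=\vartheta-\vartheta(x)$ vanishes at the only point over $u$. By finiteness and \cite[Lemma~5.14]{AM}, it satisfies an equation
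\[
\xi^s+b_1\xi^{s-1}+\dots+b_s=0,
\]
where the $b_i$ are regular near $u$ on $\mathcal{H}_\KK$ and vanish at $u$. As $m\to\infty$, the orders of the $b_i(u')$ tend to infinity uniformly in $S'$, and so does the order of $\xi(x')$. Since $\vartheta(x)\ne0$, we get $\ord\vartheta(x')=\ord\vartheta(x)$ for large $m$.
\end{proof}

\end{document}
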